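\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\adH}{\mathrm{ad}_H}

\begin{document}

\title[Superintegrability from selection rules]{Superintegrability of Hamiltonians
built on exceptional Jacobi polynomials, without ladder operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hamiltonians of Post, Tsujimoto and Vinet, whose
wavefunctions are products of Laguerre and exceptional Jacobi polynomials, are
superintegrable for every rational value of the index $k$. The additional integral is
given by a closed formula: it is obtained from a single function by repeated
commutators and anticommutators with the Hamiltonian and its angular part. The proof
uses only the eigenvalues, the degrees and the orthogonality of the polynomials.
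Algebraic independence is read off from the principal symbols.
\end{abstract}
\pacs{02.30.Gp, 02.30.Ik, 03.65.Fd, 03.65.Ge}
\ams{33C45, 81Q60, 81Q80, 81R12}

\section{Introduction}
Superintegrable systems and orthogonal polynomials tend to occur together. Post,
Tsujimoto and Vinet \cite{PTV} found that this remains true of the exceptional
polynomials of \cite{GKM}. They extended the Tremblay-Turbiner-Winternitz (TTW)
system \cite{TTW} to a family of Hamiltonians $H_k$ solved by Laguerre and exceptional
Jacobi polynomials, and showed that $H_k$ is superintegrable when $k$ is rational. In
this paper we derive their result from two selection rules, each of which follows from
counting degrees.

A quantum Hamiltonian $H$ in two dimensions is called superintegrable if it commutes
with two differential operators $L_1$ and $L_2$ such that $H$, $L_1$ and $L_2$ are
algebraically independent. By this we mean that no nonzero polynomial in three
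variables vanishes on them, whichever ordering is chosen for each of its monomials.

The proof in \cite{PTV} follows the recurrence method of Kalnins, Kress and Miller
\cite{KKM}. Explicit radial and angular ladder operators are found, the angular ones
are dressed with Darboux operators, and powers of the two kinds are multiplied
together. The products depend on the quantum numbers, which then have to be eliminated
by a parity argument and by substituting operators for eigenvalues. Marquette and Parr
\cite{MP1,MP2} have developed this approach into a calculus of formal ladder operators,
involving a square root of the angular operator, which also reaches Painlev\'e VI
potentials. For $k=1$, a fourth-order integral was found by computer algebra in
\cite{MPR}; see also \cite{MarqPost}. By a different route, Berest and Chalykh
\cite{BC} construct superintegrable planar oscillators whose singular terms are inverse
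squares of linear forms. For generic parameters, $H_k$ has this shape only when $k$ is
an integer.

The present argument needs no ladder or Darboux operators, no contiguous relations and
no operators depending on quantum numbers, and it does not assume that the TTW system
is superintegrable. We start from multiplication by a function, which induces many
transitions between wavefunctions, and use commutators to delete all those which change
the energy. The ingredients have a history. The formation of integrals as iterated
commutators of a Hamiltonian with a polynomial is Berest's formula for Calogero-Moser
systems \cite{Berest,BC}. Identities of this kind are the ad-conditions of bispectral
theory \cite{DG}, recently tied to the recurrences of exceptional polynomials in
\cite{BGZ}. Such recurrences, of which our angular selection rule is an instance, are
known from \cite{STZ,MT,Odake}, and the quadratic expression \eref{F} below is that of
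the Jacobi algebra \cite{GLZ}. What we add is their combination into a formula valid
for all rational $k$, with a self-contained proof.

The paper is arranged as follows. Section 2 solves the Hamiltonian and recalls its
classical limit. Section 3 contains the proof of superintegrability. Section 4 closes
with some remarks on the scope of the argument.

\section{The Hamiltonian and its exact solution}
Let $k>0$ and $\alpha\neq\beta$. In polar coordinates $(r,\phi)$, put
\be\fl \theta=k\phi,\qquad x=\cos2\theta,\qquad
b=\frac{\beta+\alpha}{\beta-\alpha},\qquad u=x-b. \ee
On the sector $r>0$, $0<\theta<\pi/2$, the Hamiltonian $H=H_k$ is
\bea
H=-\frac12\left(\partial_r^2+\frac1r\partial_r\right)+\frac12\omega^2r^2
+\frac{k^2}{2r^2}L_1, \label{H}\\
L_1=-\partial_\theta^2+\frac{\alpha^2-\frac14}{\sin^2\theta}
+\frac{\beta^2-\frac14}{\cos^2\theta}+\frac{8(1-bx)}{(b-x)^2}. \label{L1}
\eea
Clearly $[H,L_1]=0$.

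In the arXiv version of \cite{PTV}, the last term of \eref{L1} appears as
$4(1+bx)/(b+x)^2$. This is a misprint, since the wavefunctions given there have a pole
at $x=b$, where that expression is regular. The operator \eref{L1} is the one which has
those wavefunctions, as we verify below. It is also the form in which the model is
quoted in \cite{MPR}, after the reflection $\theta\to\pi/2-\theta$. We make no claim
about the misprinted expression.

Until stated otherwise we take $\alpha,\beta,\omega>0$. Then $|b|>1$, so $u$ has no
zero for $-1\leq x\leq1$. Set
\be\fl s=\alpha+\beta,\qquad a=\frac{\beta-\alpha}{2},\qquad d=b^2-1,\qquad
W=(\sin\theta)^{\alpha+\frac12}(\cos\theta)^{\beta+\frac12}, \ee
and note that $s=2ab$. Conjugation by $W$ turns the first three terms of \eref{L1} into
a Jacobi operator, so that $T=W^{-1}L_1W$ is
\be\fl T=4(x^2-1)\partial_x^2+4\left((s+2)x-2a\right)\partial_x+(s+1)^2
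-\frac{8b}{u}-\frac{8d}{u^2}. \ee
Substituting $x=u+b$ gives, for every integer $j$,
\be\fl\label{Tu} Tu^j=(2j+s+1)^2u^j+8\left(b(j^2-1)+adj\right)u^{j-1}
+4d(j+1)(j-2)u^{j-2}. \ee
Define
\be\fl\label{en} e_1=u^{-1}-a,\qquad e_n=u^{n-1}\quad(n\geq2),\qquad
A_n=2n-1+\alpha+\beta\quad(n\geq1). \ee
The cases $j=-1,0,1$ of \eref{Tu} give $Te_1=A_1^2e_1$ and $Te_2=A_2^2e_2-8de_1$. The
cases $j\geq2$ show that $Te_n-A_n^2e_n$ is a combination of $e_2,\ldots,e_{n-1}$ for
$n\geq3$. Thus $T$ is triangular on the $e_n$, with distinct diagonal entries. Hence
there are real functions $X_n(\theta)$, $n\geq1$, with
\be\fl\label{X} L_1X_n=A_n^2X_n,\qquad
\mathrm{span}\{X_1,\ldots,X_n\}=W\,\mathrm{span}\{e_1,\ldots,e_n\}. \ee
They are orthogonal in $L^2(0,\pi/2)$, because $\alpha,\beta>0$ makes the boundary
terms in Green's formula vanish.

It follows that $X_n=W\widehat P_n(x)/(x-b)$, where the polynomials $\widehat P_n$
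result from orthogonalizing $x-b-1/a,\ (x-b)^2,\ (x-b)^3,\ldots$ against the weight
$(1-x)^\alpha(1+x)^\beta/(x-b)^2$. Up to normalization, this is the definition of the
$X_1$ Jacobi polynomials \cite{GKM}.

On functions $R(r)X_n(\theta)$, the Hamiltonian reduces to the radial oscillator with
angular momentum $\nu=kA_n>0$. Its eigenfunctions are
\be\label{R} R_m^\nu(r)=r^\nu\rme^{-\omega r^2/2}L_m^{(\nu)}(\omega r^2),
\qquad m\geq0, \ee
where $L_m^{(\nu)}$ is the Laguerre polynomial of degree $m$. They have eigenvalues
$\omega(2m+\nu+1)$ and, for fixed $\nu$, form an orthogonal basis of
$L^2(\mathbb{R}_+,r\,\rmd r)$ \cite[Chapter V]{Szego}. The wavefunctions and energies
are therefore
\be\label{Psi} \Psi_{m,n}=R_m^{kA_n}X_n,\qquad E_{m,n}=\omega(2m+kA_n+1). \ee
The span of the $X_n$ contains $Wu\,\mathbb{C}[x]$, which is dense in $L^2(0,\pi/2)$ by
the Weierstrass theorem. So the $\Psi_{m,n}$ are complete and $H$ is exactly solvable.
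For other values of the parameters, \eref{X} and \eref{Psi} still provide solutions of
the Schr\"odinger equation as long as the $A_n^2$ are distinct, that is, for
$\alpha+\beta\neq-2,-3,\ldots$.

\subsection{The classical limit}
Multiply $H$ by $\hbar^2$ and let $\hbar\to0$ with $\hbar\alpha$, $\hbar\beta$ and
$\hbar\omega$ held fixed. Since $b$ does not change, the last term of \eref{L1}
contributes $O(\hbar^2)$. As observed in \cite{PTV}, what remains is the classical TTW
Hamiltonian.

\section{Superintegrability}
Let $k$ be rational and write $k=p/q$ with positive integers $p$ and $q$, where
$q\geq2$. The fraction need not be reduced, so this is no restriction. For a
differential operator $Y$, write $\adH(Y)=[H,Y]$ and
\be\label{F} F_j(Y)=[L_1,[L_1,Y]]-8j^2(L_1Y+YL_1)+16j^4Y. \ee
Regarding $u^q$ as a multiplication operator, define
\bea
J=F_{q-1}\circ\cdots\circ F_1\left([L_1,u^q]\right), \label{J}\\
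L_2=\prod_{j=1}^{p}\left(\adH^2-4j^2\omega^2\right)\left(r^{2p}J\right),
\qquad L_3=[L_1,L_2]. \label{L2}
\eea
These are differential operators by construction. We shall prove the following.

\medskip
\noindent\emph{For all complex $\omega$ and $\alpha\neq\beta$, the operators $L_2$ and
$L_3$ commute with $H$. Their orders are $2(p+q)-1$ and $2(p+q)$, and each of the
triples $H,L_1,L_2$ and $H,L_1,L_3$ is algebraically independent. In particular, $H_k$
is superintegrable for every rational $k$.}
\medskip

We continue to assume $\alpha,\beta,\omega>0$ until the end of subsection
\ref{integrals}.

\subsection{A selection rule for the exceptional Jacobi polynomials}
Since $q\geq2$, we have $u^qe_1=e_q-ae_{q+1}$, while $u^qe_n=e_{n+q}$ for $n\geq2$. By
\eref{X}, the function $u^qX_n$ is then a combination of the $X_{n'}$ with
$n'\leq n+q$. So the integral $\int u^qX_nX_{n'}\,\rmd\theta$ vanishes for $n'>n+q$.
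Being symmetric in $n$ and $n'$, it also vanishes for $n>n'+q$. Hence
\be\label{band} u^qX_n=\sum_{|n'-n|\leq q}c_{n,n'}X_{n'}. \ee

Suppose that an operator $Y$ sends $X_n$ to a finite combination of the $X_{n'}$.
Replacing $Y$ by $[L_1,Y]$ multiplies the coefficient of $X_{n'}$ by $A_{n'}^2-A_n^2$,
which is zero for $n'=n$. Replacing $Y$ by $F_j(Y)$ multiplies it by
\bea
(A_{n'}^2-A_n^2)^2-8j^2(A_{n'}^2+A_n^2)+16j^4 \nonumber\\
\qquad=\left((A_{n'}-A_n)^2-4j^2\right)\left((A_{n'}+A_n)^2-4j^2\right),
\eea
which is zero for $|n'-n|=j$. The operations in \eref{J} thus delete every term of
\eref{band} with $|n'-n|<q$, leaving
\be\label{ang} JX_n\in\mathrm{span}\{X_{n+q},X_{n-q}\}, \ee
where $X_{n-q}$ is omitted if $n\leq q$.

\subsection{A selection rule for the Laguerre polynomials}
The same reasoning applies to the radial functions. Let $\nu,\nu'>0$ satisfy
$\nu'-\nu=\pm2p$. Then $2p+\nu-\nu'$ equals $0$ or $4p$, so $r^{2p}R_m^\nu$ is
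$r^{\nu'}\rme^{-\omega r^2/2}$ times an even polynomial in $r$ of degree
$2m+2p+\nu-\nu'$. It is therefore a combination of the $R_{m'}^{\nu'}$ with
$2m'+\nu'\leq2m+\nu+2p$, and
\be \int_0^\infty r^{2p}R_m^\nu R_{m'}^{\nu'}\,r\,\rmd r=0
\qquad\mbox{if}\quad 2m'+\nu'>2m+\nu+2p. \ee
Exchanging $(m,\nu)$ and $(m',\nu')$ shows that the integral also vanishes if
$2m+\nu>2m'+\nu'+2p$. The difference of $2m'+\nu'$ and $2m+\nu$ is an even integer, so
\be\fl\label{rad} r^{2p}R_m^\nu\in\mathrm{span}\left\{R_{m'}^{\nu'}\;:\;
(2m'+\nu')-(2m+\nu)=0,\pm2,\ldots,\pm2p\right\}. \ee

\subsection{The integrals of motion}\label{integrals}
Because $kA_{n\pm q}-kA_n=\pm2p$, the rules \eref{ang} and \eref{rad} fit together.
They say that
\[ r^{2p}J\Psi_{m,n}=\left(r^{2p}R_m^{kA_n}\right)\left(JX_n\right) \]
is a finite sum of wavefunctions $\Psi_{m',n\pm q}$ whose energies are among the
numbers $E_{m,n}+2j\omega$, $-p\leq j\leq p$. For any operator $Y$ we have
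$\adH(Y)\Psi_{m,n}=(H-E_{m,n})Y\Psi_{m,n}$. Consequently
\be\label{key} [H,L_2]\Psi_{m,n}=\prod_{j=-p}^{p}\left(H-E_{m,n}-2j\omega\right)
r^{2p}J\,\Psi_{m,n}=0. \ee

A differential operator $D=\sum_{i,j}d_{ij}(r,\theta)\partial_r^i\partial_\theta^j$
which annihilates every $\Psi_{m,n}$ is zero. To see this, fix $n$. The radial factors
span $r^{kA_n}\rme^{-\omega r^2/2}\,\mathbb{C}[r^2]$, and in this space any finite
number of derivatives at a given $r>0$ can be prescribed at will. Hence
$\sum_jd_{ij}\partial_\theta^jX_n=0$ for all $i$ and $n$. The span of the $X_n$ contains
$Wu\,\mathbb{C}[x]$, where derivatives at a given $\theta\in(0,\pi/2)$ can likewise be
prescribed. So all $d_{ij}$ vanish.

Thus \eref{key} gives $[H,L_2]=0$. At each point of the sector, the coefficients of
$[H,L_2]$ are rational functions of $\alpha$, $\beta$ and $\omega$. As they vanish for
all positive values with $\alpha\neq\beta$, they vanish identically. This proves
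$[H,L_2]=0$ for all complex $\omega$ and $\alpha\neq\beta$, and $[H,L_3]=0$ follows from
the Jacobi identity.

\subsection{Algebraic independence}
It remains to compute the terms of highest order. The parameters are now arbitrary. If
$Y=g(\theta)\partial_\theta^N+\cdots$, where the dots denote terms of lower order, then
\be\fl\label{lead} [L_1,Y]=-2g'\,\partial_\theta^{N+1}+\cdots,\qquad
F_j(Y)=4(g''+4j^2g)\,\partial_\theta^{N+2}+\cdots. \ee
Now $u^q=(\cos2\theta-b)^q$ equals $2^{1-q}\cos2q\theta$ plus a combination of the
$\cos2j\theta$ with $0\leq j<q$. By \eref{lead}, the operations in \eref{J} remove these
lower harmonics from the leading coefficient. Since $q\theta=p\phi$, we obtain
\be\fl\label{leadJ} J=c\,\sin(2p\phi)\,\partial_\theta^{2q-1}+\cdots,\qquad
c=2^{3-q}q\prod_{j=1}^{q-1}16(j^2-q^2)\neq0. \ee

Let $\sigma$ denote the principal symbol in Cartesian coordinates $(x_1,x_2)$, with
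$\xi_i$ standing for $\partial/\partial x_i$. Then $\sigma(\partial_\theta)=\ell/k$,
where $\ell=x_1\xi_2-x_2\xi_1$, and
\be \sigma(r^{2p}J)=c\,(\ell/k)^{2q-1}\,\mathrm{Im}\,(x_1+\rmi x_2)^{2p}. \ee
The map $\adH$ raises the order by at most one and acts on the leading symbol as
$-(\xi_1\partial_{x_1}+\xi_2\partial_{x_2})$. This derivation annihilates $\ell$, and
its $2p$-th power sends a homogeneous polynomial $h(x_1,x_2)$ of degree $2p$ to
$(2p)!\,h(\xi_1,\xi_2)$. The terms of \eref{L2} with fewer than $2p$ commutators have
lower order. Writing $\xi_1+\rmi\xi_2=\rho\,\rme^{\rmi\chi}$, we find
\be\fl\label{symb} \sigma(H)=-\frac{\rho^2}{2},\qquad
\sigma(L_1)=-\frac{\ell^2}{k^2},\qquad
\sigma(L_2)=(2p)!\,c\,(\ell/k)^{2q-1}\rho^{2p}\sin2p\chi. \ee
As $L_1$ commutes with $H$ and $r$, the operator $L_3$ is given by the formula for $L_2$
with $[L_1,J]$ in place of $J$. The same computation then yields
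\be \sigma(L_3)=-4q\,(2p)!\,c\,(\ell/k)^{2q}\rho^{2p}\cos2p\chi. \ee
This gives the stated orders.

For $\rho\neq0$, the functions $\rho,\ell,\chi$ are independent on phase space. With
respect to them, the Jacobian matrix of $\sigma(H),\sigma(L_1),\sigma(L_i)$ is
triangular for $i=2,3$, and no diagonal entry vanishes identically. So the three
symbols are functionally independent. Let $P$ be a nonzero polynomial in three
variables. Weight the variables by the orders of $H,L_1,L_i$, and let $P_0$ be the part
of $P$ of highest weight. However its monomials are ordered, $P(H,L_1,L_i)$ has
principal symbol $P_0(\sigma(H),\sigma(L_1),\sigma(L_i))$, which is not zero. The
operators are therefore algebraically independent, and the proof is complete.

\section{Conclusions}
We have shown that the superintegrability of $H_k$ follows from the two selection rules
\eref{band} and \eref{rad}, without computing any of the coefficients in them. The
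integral is given by \eref{J} and \eref{L2}, and its principal symbol does not depend
on $\alpha$, $\beta$ or $\omega$. We do not claim that its order is minimal. For $k=1$,
for instance, it has order seven, whereas an integral of order four is known
\cite{MPR}.

Very little about the angular potential was used. Suppose that
$L_1=-\partial_\theta^2+U(\theta)$, with $U$ smooth on $(0,\pi/2)$, has real orthogonal
eigenfunctions $G(\theta)P_n(x)$. Here $G$ is smooth and nowhere zero, $P_n$ is a
polynomial of degree $n$, and some degrees may be missing. Suppose also that the
eigenvalues are $(2n+\gamma)^2$ with $2n+\gamma>0$, and that the span of the $P_n$
contains all multiples of some monic real polynomial $\tau$. Write $k=p/q$ with
$q\geq\max(2,\deg\tau)$ and replace $u^q$ by $x^{q-\deg\tau}\tau(x)$. The argument of
section 3 then shows that \eref{H} is superintegrable. The choice $\tau=(x-b)^2$ is the
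case treated above, and $\tau=1$ gives the TTW system itself. For any other family of
exceptional Jacobi polynomials, these hypotheses are all that needs to be checked.

\section*{References}
\begin{thebibliography}{99}
\bibitem{PTV} Post S, Tsujimoto S and Vinet L 2012 Families of superintegrable
Hamiltonians constructed from exceptional polynomials {\it J. Phys. A: Math. Theor.}
{\bf 45} 405202 (arXiv:1206.0480)
\bibitem{GKM} G\'omez-Ullate D, Kamran N and Milson R 2009 An extended class of
orthogonal polynomials defined by a Sturm-Liouville problem {\it J. Math. Anal. Appl.}
{\bf 359} 352
\bibitem{TTW} Tremblay F, Turbiner A V and Winternitz P 2009 An infinite family of
solvable and integrable quantum systems on a plane {\it J. Phys. A: Math. Theor.}
{\bf 42} 242001
\bibitem{KKM} Kalnins E G, Kress J M and Miller W Jr 2011 A recurrence relation approach
to higher order quantum superintegrability {\it SIGMA} {\bf 7} 031
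\bibitem{MP1} Marquette I and Parr A 2023 Superintegrability and deformed oscillator
realizations of quantum TTW Hamiltonians on constant-curvature manifolds and with
reflections in a plane, arXiv:2309.12622
\bibitem{MP2} Marquette I and Parr A J L 2026 Generalized ladder operators and
construction of families of superintegrable systems with Painlev\'e VI, arXiv:2611.17117
\bibitem{MPR} Marquette I, Post S and Ritter L 2020 A fourth-order superintegrable
system with a rational potential related to Painlev\'e VI, arXiv:2006.12639
\bibitem{MarqPost} Marquette I and Post S 2026 Painlev\'e VI superintegrability and
Heun-Racah algebras, arXiv:2611.00322
\bibitem{BC} Berest Yu and Chalykh O 2020 Deformed Calogero-Moser operators and ideals
of rational Cherednik algebras, arXiv:2002.08691, section 8
\bibitem{Berest} Berest Yu 1998 Huygens' principle and the bispectral problem {\it The
Bispectral Problem (CRM Proc. Lecture Notes 14)} (Providence, RI: American Mathematical
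Society)
\bibitem{DG} Duistermaat J J and Gr\"unbaum F A 1986 Differential equations in the
spectral parameter {\it Commun. Math. Phys.} {\bf 103} 177
\bibitem{BGZ} Bono Parisi I, Gr\"unbaum F A and Zurri\'an I 2026 Ad-conditions for
higher-order recurrences: Dunkl and matrix-valued settings, arXiv:2611.00219
\bibitem{STZ} Sasaki R, Tsujimoto S and Zhedanov A 2010 Exceptional Laguerre and Jacobi
polynomials and the corresponding potentials through Darboux-Crum transformations
{\it J. Phys. A: Math. Theor.} {\bf 43} 315204
\bibitem{MT} Miki H and Tsujimoto S 2014 A new recurrence formula for generic
exceptional orthogonal polynomials, arXiv:1410.0183
\bibitem{Odake} Odake S 2014 Recurrence relations of the multi-indexed orthogonal
polynomials: II, arXiv:1410.8236
\bibitem{GLZ} Granovskii Ya I, Lutzenko I M and Zhedanov A S 1992 Mutual integrability,
quadratic algebras, and dynamical symmetry {\it Ann. Phys.} {\bf 217} 1
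\bibitem{Szego} Szeg\H{o} G 1975 {\it Orthogonal Polynomials} 4th edn (Providence, RI:
American Mathematical Society)
\end{thebibliography}

\end{document}
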